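\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pmd}{\operatorname{pmd}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Primality and rational singularities of LSS ideals]{Primality and rational singularities of Lov\'asz-Saks-Schrijver ideals of graphs}
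\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple graph of maximum degree $\Delta$ in which any two vertices have at most $\lambda\geq 1$ common neighbors, and let $L_G(d)$ be its Lov\'asz-Saks-Schrijver ideal. In characteristic zero, we prove that for $d\geq\Delta+\lambda$ the ideal $L_G(d)$ is a prime complete intersection whose quotient ring has rational singularities. In particular, if $G$ contains no $4$-cycle, then $L_G(d)$ is prime if and only if $d\geq \Delta+1$. The same equivalence holds for almost all graphs in a wide range of edge densities. Over an arbitrary field, we also classify the graphs for which $L_G(4)$ is prime, answering a question of Conca and Welker.
\end{abstract}
\keywords{Lov\'asz-Saks-Schrijver ideal, prime ideal, complete intersection, rational singularities, jet scheme, matrix scaling}
\thanks{AMS Subject Classification (2020): 13C40, 05E40, 14B05, 14E18}
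\maketitle

\section{Introduction}

Fix a field $\K$, an integer $d\geq1$ and a simple graph $G$ on $[n]=\{1,\ldots,n\}$. The \emph{Lov\'asz-Saks-Schrijver (LSS) ideal} of $G$ is
\[
L_G(d)=\Big(\sum_{l=1}^d x_{ul}x_{vl} : \{u,v\}\in E(G)\Big)\subset S=\K[x_{ul}: u\in[n],\ l\in[d]].
\]
Its zeros are the orthogonal representations of the complement of $G$, studied by Lov\'asz, Saks and Schrijver \cite{LSS}. For $d=1$ it is the edge ideal of $G$. For $d=2$ it was studied by Herzog et al.\ \cite{HMSW} and, together with the closely related parity binomial edge ideal, by Kumar \cite{Kumar}, who classified the complete intersections and almost complete intersections in both classes. Kumar's work rests on explicit primary decompositions, which are not available for general graphs when $d\geq3$.

The basic problem for general $d$, posed by Conca and Welker \cite{CW}, is to decide when $L_G(d)$ is prime, a complete intersection or radical. They showed that primality implies the other two properties, persists when $d$ increases, and forces $d\geq\Delta(G)+1$, where $\Delta(G)$ is the maximum degree. Write $k(G)$ for the degeneracy of $G$ and $\pmd(G)\geq\Delta(G)$ for its positive matching decomposition number. The results closest to ours are the following.
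\begin{itemize}
\item \textbf{Exact results:} Conca and Welker \cite{CW} proved that for a forest, $L_G(d)$ is prime exactly when $d\geq\Delta(G)+1$. They also classified the graphs for which $L_G(3)$ is prime. Casabella and Sammartano \cite{CS} settled primality for complete graphs. See also Xie \cite{Xie} on the singularities of off-diagonal Gram maps.
\item \textbf{General bounds for primality:} The ideal $L_G(d)$ is prime for $d\geq\pmd(G)+1$ \cite{CW}. Kapon \cite{Kapon} proved that its zero set is irreducible of the expected dimension for $d\geq\Delta(G)+k(G)$.
\item \textbf{Rational singularities:} In characteristic zero, Kapon \cite{Kapon} obtained rational singularities for forests when $d\geq\Delta(G)+1$, and for all graphs when $d$ exceeds a quartic polynomial in $\Delta(G)$. Tolosa Villarreal \cite{TV} obtained them for $d\geq\pmd(G)+k(G)$.
\end{itemize}
For a regular graph, $k(G)=\Delta(G)$. The general bounds of \cite{Kapon,TV} then require $d\geq2\Delta(G)$, however large the girth is.

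We show that only $4$-cycles can push the threshold above $\Delta(G)+1$. For a vertex $u$, let $\lambda_G(u)\geq1$ be the least positive integer such that $u$ has at most $\lambda_G(u)$ neighbors in common with any other vertex. Our main result (Theorem \ref{main}) says that if $\operatorname{char}\K=0$, $d>\Delta(G)$ and
\begin{equation}\label{edge}
(d-\deg_G(u))(d-\deg_G(v))\geq\lambda_G(u)\lambda_G(v)\quad\text{for all }\{u,v\}\in E(G),
\end{equation}
then $L_G(d)$ is a prime complete intersection and $S/L_G(d)$ has rational singularities. This applies whenever $d\geq\Delta(G)+\max_u\lambda_G(u)$, and hence to every graph when $d\geq2\Delta(G)$.

As a consequence, for every graph without a $4$-cycle and every $d$, the ideal $L_G(d)$ is prime if and only if $d\geq\Delta(G)+1$ (Theorem \ref{c4}). Condition \eqref{edge} also gives the exact threshold for complete bipartite graphs and for sparse random graphs (Corollaries \ref{bounds}, \ref{random}). It yields rational singularities for coordinate sections of symmetric determinantal varieties as well (Corollary \ref{det}). By a separate argument, valid over every field, we prove that $L_G(4)$ is prime if and only if $G$ contains none of $K_{1,4}$, $K_{2,3}$ and the cube (Theorem \ref{four}). This answers a question in \cite[Section 9]{CW}.

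For the main result, we use Musta\c{t}\u{a}'s jet criterion and Gauss sums to pass to families of symmetric matrices of Laurent series supported on $G$. The polar part of an extremal family determines a configuration of vectors indexed by the vertices. A matrix scaling argument selects a set of vertices from this configuration, and rescaling at these vertices bounds the size of the family. The scaling argument is modeled on the rank bounds for design matrices in \cite{BDWY,DSW}.

Section 2 fixes notation and states the results that we quote. Section 3 treats vector configurations, and Section 4 contains the proof of the main theorem. Its applications are in Section 5. Section 6 deals with $d=4$ and ends with open questions.

\section{Preliminaries}

We write $N_G(v)$ for the neighborhood of a vertex $v$. The graphs obtained by deleting a vertex $v$ or an edge $e$ are $G\setminus v$ and $G\setminus e$. We say that $G$ \emph{contains} $H$ if $H$ is isomorphic to a subgraph of $G$, not necessarily induced. Set
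\[
\lambda_G(u)=\max\big(\{1\}\cup\{|N_G(u)\cap N_G(w)|: w\neq u\}\big),\qquad \lambda(G)=\max_u\lambda_G(u).
\]
Thus $\lambda(G)=1$ if and only if $G$ does not contain the $4$-cycle $C_4$. The \emph{cube} $B_4$ is $K_{4,4}$ minus a perfect matching.

\begin{definition}
An integer $d$ is \emph{admissible} for $G$ if $d>\Delta(G)$ and \eqref{edge} holds.
\end{definition}

Put $X_G(d)=\Spec S/L_G(d)$. Its points are the families $(x_u)_{u\in[n]}$ of vectors in $d$-space such that $\langle x_u,x_v\rangle=0$ for every edge $\{u,v\}$, where $\langle\,,\rangle$ is the standard bilinear form.

\begin{theorem}[{\cite[Theorem 1.1, Corollary 1.2, Proposition 4.4]{CW}}]\label{cw}
Suppose that $L_G(d)$ is prime. Then it is a complete intersection of height $|E(G)|$, the ideal $L_H(d)$ is prime for every subgraph $H$ of $G$, and $G$ contains no $K_{a,b}$ with $a,b\geq1$ and $a+b>d$.
\end{theorem}

\subsection{Jets and contact loci}
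The $m$-th jet scheme of a complex scheme parametrizes its points over $\CC[t]/(t^{m+1})$. An \emph{arc} is a point over $\OO=\CC[[t]]$. A \emph{cylinder} of arcs on a smooth variety is the inverse image of a constructible set of jets, and its codimension is the codimension of that set.

\begin{theorem}[{\cite[Theorem 0.1]{Mus}}]\label{mustata}
A complex variety which is locally a complete intersection has rational singularities if and only if all its jet schemes are irreducible.
\end{theorem}

Let $\mathfrak b$ be a nonzero ideal on a smooth complex variety $M$. Let $\mu:M'\to M$ be a log resolution of $\mathfrak b$ which is an isomorphism away from $V(\mathfrak b)$. Denote the components of $\mu^{-1}(V(\mathfrak b))$ by $F_i$, and write $K_{M'/M}=\sum k_iF_i$. We may assume that all non-empty intersections of the $F_i$ are connected. For a tuple $\nu=(\nu_i)$ of nonnegative integers, let $\Cont^\nu$ be the set of arcs on $M'$ having order $\nu_i$ along $F_i$ for all $i$. It is irreducible or empty. Let $\mathcal C_\nu$ be its image in the space of arcs of $M$.

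\begin{theorem}[{\cite[Theorem A]{ELM}}]\label{elm}
For $p\geq1$, the set of arcs on $M$ along which $\mathfrak b$ has order $p$ is a finite disjoint union of sets $\mathcal C_\nu$. Each non-empty $\mathcal C_\nu$ is a cylinder of codimension $\sum\nu_i(k_i+1)$.
\end{theorem}

\subsection{Matrices with poles}
A matrix over $\CC((t))$ is \emph{integral} if its entries lie in $\OO$. For an $r\times r$ matrix $B$ over $\CC((t))$, set
\[
\delta(B)=\dim_\CC\,(B\OO^r+\OO^r)/\OO^r .
\]
By the Smith normal form, $\delta(B)$ is the largest pole order of a minor of $B$, the empty minor $1$ being included. We use the following elementary properties.
\begin{itemize}
\item $\delta(B)$ depends only on $B$ modulo integral matrices, and it vanishes exactly when $B$ is integral.
\item $\delta(B+B')\leq\delta(B)+\delta(B')$, and $\delta$ is additive on block diagonal matrices.
\item $\delta(HBH^\top)\leq\delta(B)$ for every integral, possibly rectangular, matrix $H$. Equality holds if $H$ is invertible over $\OO$.
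\item If $B^{-1}$ exists and is integral, then $\delta(B)=-\ord\det B$.
\end{itemize}
Let $\A$ be the space of complex symmetric $n\times n$ matrices whose $(u,v)$ entry is zero unless $\{u,v\}\in E(G)$. For $m\geq1$ and $j\geq0$, put
\[
\A_m=t^{-m}\A[[t]]/\A[[t]],\qquad W_m(j)=\{B\in\A_m:\delta(B)\leq j\}.
\]
For $B\in\A_m$, the symmetric bilinear form $(x,y)\mapsto\Res_{t=0}x^\top By$ on $(\OO/t^m)^n$ has radical $\{y:By\in\OO^n\}$. Its rank is therefore $\delta(B)$. In particular, $W_m(j)$ is Zariski closed in $\A_m$.

\section{Vector Configurations and Common Neighbors}

Throughout this section, $(\xi_u)_{u\in[n]}$ is a family of vectors spanning a vector space $V$ over a field of characteristic zero. For $T\subset[n]$, let $V_T$ be the span of the $\xi_u$ with $u\in T$. A \emph{basis of $T$} is a subset $J\subset T$ such that $(\xi_u)_{u\in J}$ is a basis of $V_T$. We set
\[
a_v=\dim V_{N_G(v)},\qquad l_v=\deg_G(v)-a_v .
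\]
The next theorem is the only point in the proof of the main result where condition \eqref{edge} is used. Its second step is the scaling argument of Barthe \cite{Barthe}. Its third step is a version, at a single vertex, of the estimates in \cite{BDWY,DSW}.

\begin{theorem}\label{design}
Let $d$ be admissible for $G$, and suppose that $\xi_1,\ldots,\xi_n$ are linearly dependent. Then there are a set $T\subset[n]$ and a basis $J$ of $T$ such that
\begin{equation}\label{unstable}
\sum_{u\in T}\deg_G(u)-\sum_{u\in J}a_u<d\,(|T|-|J|).
\end{equation}
\end{theorem}

\begin{proof}
The coordinates of the $\xi_u$ generate a field which embeds in $\CC$, so we may assume that $V=\CC^c$. Put
\[
b_u=d-\deg_G(u)>0,\qquad q_u=d-a_u=b_u+l_u,\qquad \kappa_u=b_u/q_u .
\]
Suppose that the assertion is false. Then
\begin{equation}\label{balanced}
\sum_{u\in J}q_u\geq\sum_{u\in T}b_u\quad\text{for every $T$ and every basis $J$ of $T$.}
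\end{equation}

\emph{Step 1.} We claim that $\dim V_T\geq\sum_{u\in T}\kappa_u$ for every $T$. List $T$ as $u_1,u_2,\ldots$ with $q_{u_1}\leq q_{u_2}\leq\cdots$. Let $\epsilon_i=0$ if $\xi_{u_i}$ is in the span of its predecessors, and let $\epsilon_i=1$ otherwise. Applying \eqref{balanced} to the initial segments of $T$, we see that the sequence $\epsilon_iq_{u_i}-b_{u_i}$ has nonnegative partial sums. The numbers $1/q_{u_i}$ are positive and nonincreasing. Summation by parts gives $\sum_i(\epsilon_i-\kappa_{u_i})\geq0$, as claimed. In particular, $c\geq1$.

\emph{Step 2.} By Step 1 and Edmonds' description of the matroid polytope \cite{Edmonds}, $\kappa$ is a convex combination of characteristic vectors of independent sets. Extending these sets to bases of $[n]$, we get a convex combination $\kappa'$ of characteristic vectors of bases such that $\kappa'_u\geq\kappa_u$ for all $u$.

For $\theta\in\mathbb R^n$, let $M_\theta$ be the $c\times n$ matrix with columns $e^{\theta_u/2}\xi_u$. Let $P^\theta$ be the orthogonal projection of $\CC^n$ onto $\ker M_\theta$ for the standard Hermitian product. By the Cauchy-Binet formula,
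\[
f(\theta):=\log\det(M_\theta M_\theta^*)-\sum_u\kappa'_u\theta_u
=\log\sum_{I}|\det(\xi_u)_{u\in I}|^2e^{\sum_{u\in I}\theta_u}-\sum_u\kappa'_u\theta_u ,
\]
where $I$ runs over the bases of $[n]$. Since $\sum_u\kappa'_u\theta_u\leq\max_I\sum_{u\in I}\theta_u$, the function $f$ is bounded below. Hence its gradient tends to zero along some sequence, for instance along minimizers of $f+\varepsilon\|\theta\|^2$ as $\varepsilon\to0$. We have
\[
\frac{\partial f}{\partial\theta_u}=\big(M_\theta^*(M_\theta M_\theta^*)^{-1}M_\theta\big)_{uu}-\kappa'_u=1-P^\theta_{uu}-\kappa'_u .
\]
Thus $P^\theta_{uu}\to1-\kappa'_u$ along this sequence, for every $u$.

\emph{Step 3.} Fix $\theta$. Let $\Pi_v$ be the orthogonal projection onto the space of vectors in $\ker M_\theta$ supported on $N_G(v)$. This space has dimension $l_v$. Put $p_{uv}=(\Pi_v)_{uu}=\|\Pi_ve_u\|^2\in[0,1]$, where $e_u$ is the $u$-th unit vector, and $m_u=\sum_{v\in N_G(u)}p_{uv}$. Taking the trace of $\Pi_v$, we get
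\begin{equation}\label{trace}
\sum_{u\in N_G(v)}p_{uv}=l_v .
\end{equation}
Fix $u$ and consider $y=\sum_{v\in N_G(u)}\Pi_ve_u\in\ker M_\theta$. Then $y_u=m_u$. For $w\neq u$, only common neighbors of $u$ and $w$ contribute to $y_w$. By the Cauchy-Schwarz inequality,
\[
\sum_{w\neq u}|y_w|^2\leq\lambda_G(u)\sum_{v\in N_G(u)}(p_{uv}-p_{uv}^2).
\]
Also, $y_u$ is the Hermitian product of $y$ with $P^\theta e_u$, so $m_u^2\leq P^\theta_{uu}\|y\|^2$. Therefore,
\[
(1-P^\theta_{uu})\,m_u^2\leq P^\theta_{uu}\,\lambda_G(u)\Big(m_u-\sum_vp_{uv}^2\Big).
\]
Pass to a subsequence of the sequence in Step 2 along which all $p_{uv}$ converge, and keep the same names for the limits. Then \eqref{trace} still holds. Using $\kappa'_u\geq\kappa_u$ and multiplying by $q_u$, we obtain $b_um_u^2\leq l_u\lambda_G(u)(m_u-\sum_vp_{uv}^2)$. With $\omega_u=b_u/\lambda_G(u)$, this gives
\begin{equation}\label{flow}
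l_u\geq\omega_um_u,\quad\text{with strict inequality if }m_u>0 .
\end{equation}

\emph{Step 4.} Put $\pi_u=\max\{1,1/\omega_u\}$. For an edge $\{u,v\}$, condition \eqref{edge} says that $\omega_u\omega_v\geq1$. Hence $\pi_u\omega_u=\max\{\omega_u,1\}\geq\pi_v$. If some $m_u$ is positive, then \eqref{flow} and \eqref{trace} yield
\[
\sum_u\pi_ul_u>\sum_u\sum_{v\in N_G(u)}\pi_u\omega_up_{uv}\geq\sum_v\pi_v\sum_{u\in N_G(v)}p_{uv}=\sum_v\pi_vl_v ,
\]
which is absurd. So all $p_{uv}$ vanish, and hence all $l_v$ vanish. Then $\kappa_u=1$ for every $u$, and Step 1 gives $\dim V\geq n$. This contradicts the linear dependence of the $\xi_u$.
\end{proof}

We also need to interpret the sum $\sum_{u\in J}a_u$ in terms of quadrics. Let $\Gamma\subset\Sym^2V$ be the span of the products $\xi_u\xi_v$ with $\{u,v\}\in E(G)$. For $T\subset[n]$, put
\[
\Gamma_1=\Gamma\cap(V_T\cdot V),\qquad\Gamma_2=\Gamma\cap\Sym^2V_T\subset\Gamma_1 .
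\]

\begin{lemma}\label{quadrics}
If $J$ is a basis of $T$, then $\dim\Gamma_1+\dim\Gamma_2\geq\sum_{u\in J}a_u$.
\end{lemma}

\begin{proof}
Extend $J$ to a basis $I$ of $[n]$, and regard the $\xi_w$, $w\in I$, as variables. Choose a term order in which the variables indexed by $J$ are the smallest. For each $u\in J$, exactly $a_u$ variables $\xi_w$ occur as the leading variable of a linear form $h\in V_{N_G(u)}$. For such a pair $(u,w)$, the quadric $\xi_uh$ lies in $\Gamma_1$ and has leading monomial $\xi_u\xi_w$. If $w\in J$, then $h\in V_T$, and so $\xi_uh\in\Gamma_2$.

Let $n_1$ and $n_2$ be the numbers of distinct monomials obtained with $w\notin J$ and with $w\in J$, respectively. A monomial of the first kind comes from one pair, and a monomial of the second kind from at most two. Hence $\sum_{u\in J}a_u\leq n_1+2n_2$. On the other hand, $\dim\Gamma_1\geq n_1+n_2$ and $\dim\Gamma_2\geq n_2$.
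\end{proof}

\section{Rational Singularities of LSS Ideals}

The jet schemes of $X_G(d)$ are defined by quadrics. To prove that they are irreducible, we use the following criterion. It is a standard application of exponential sums, in the spirit of Birch \cite{Birch}.

\begin{lemma}\label{gauss}
Let $f_1,\ldots,f_r$ be linearly independent quadratic forms in $N$ variables with integer coefficients, and write $f_b=\sum b_if_i$. Suppose that for every $\rho\geq1$, the set of $b\in\CC^r$ for which $f_b$ has rank $\rho$ has dimension less than $\rho/2$. Then the common zero set $X\subset\CC^N$ of the $f_i$ is irreducible of dimension $N-r$.
\end{lemma}

\begin{proof}
Reduce modulo a large odd prime $p$. This preserves the hypotheses, as well as the number and the dimensions of the geometric components of $X$. Let $q$ be a power of $p$, and let $\psi$ be a nontrivial additive character of $\mathbb F_q$. Then
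\[
|X(\mathbb F_q)|=q^{-r}\sum_{b\in\mathbb F_q^r}\ \sum_{x\in\mathbb F_q^N}\psi(f_b(x)).
\]
If $f_b$ has rank $\rho$, then the inner sum has absolute value $q^{N-\rho/2}$. For $\rho\geq1$ there are $O(q^{(\rho-1)/2})$ such $b$. Thus $|X(\mathbb F_q)|=q^{N-r}(1+O(q^{-1/2}))$. By the Lang-Weil estimate \cite{LW}, $X$ has dimension $N-r$ and exactly one component of that dimension. By Krull's height theorem it has no smaller component.
\end{proof}

The next proposition supplies the hypothesis of Lemma \ref{gauss} for all jet schemes at once.

\begin{proposition}\label{slope}
Let $G$ have at least one edge, and let $d$ be admissible for $G$. Then there is a number $\sigma<d/2$ such that $\dim W_m(j)\leq\sigma j$ for all $m\geq1$ and $j\geq0$.
\end{proposition}

\begin{proof}
\emph{Step 1: an extremal family.}
Let $M=\A\times\CC$, with coordinates $(A,z)$. Let $\mathfrak a=\sum_{i=0}^nz^{n-i}I_i(A)$, where $I_i(A)$ is the ideal of $i$-minors and $I_0(A)=(1)$. An arc on $M$ with $\ord z=m\geq1$ determines an element $\Theta(A,z)=A/z$ of $\A_m$, and
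\[
\delta(A/z)=nm-\ord\mathfrak a .
\]
Every non-empty cylinder $\mathcal C$ of such arcs satisfies
\begin{equation}\label{cylinder}
\dim\Theta(\mathcal C)\geq m(|E(G)|+1)-\codim\mathcal C,
\end{equation}
with equality if $\mathcal C=\Theta^{-1}(\Theta(\mathcal C))$. To see this, truncate $A$ modulo $t^p$ and $z$ modulo $t^{p+m}$, with $p$ large. The condition $\ord z=m$ defines a set of codimension $m$. The automorphism $(A,z)\mapsto(t^mA/z,z)$ of this set turns $\Theta$ into the projection of a product onto its factor $\A_m$, which has dimension $m|E(G)|$.

Apply Theorem \ref{elm} to $\mathfrak b=z\mathfrak a$, whose zero set is $\{z=0\}$. Put
\[
z_i=\ord_{F_i}z\geq1,\qquad\delta_i=nz_i-\ord_{F_i}\mathfrak a\geq0,\qquad h_i=(|E(G)|+1)z_i-k_i-1 .
\]
On $\mathcal C_\nu$ we have $\ord z=\sum\nu_iz_i$ and $\delta(A/z)=\sum\nu_i\delta_i$, and the right side of \eqref{cylinder} is $\sum\nu_ih_i$. If $\delta_i=0$, then \eqref{cylinder}, with $\nu$ the $i$-th unit vector, shows that $h_i\leq0$. Since $G$ has an edge, some $\delta_i$ is positive. Define
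\[
\sigma=\max\{h_i/\delta_i:\delta_i>0\}.
\]
The inverse image of $\{B\in\A_m:\delta(B)=j\}$ under $\Theta$ is a finite union of sets $\mathcal C_\nu$. By the equality case of \eqref{cylinder}, this subset of $\A_m$ has dimension at most $\sigma j$ whenever it is non-empty. Hence $\sigma\geq0$ and
\begin{equation}\label{upper}
\dim W_m(j)\leq\sigma j\quad\text{for all $m$ and $j$.}
\end{equation}

It remains to show that $\sigma<d/2$. Fix $i$ with $\delta_i>0$ and $h_i=\sigma\delta_i$, and write $F=F_i$. From now on, $\nu$ is four times the $i$-th unit vector, $m=4z_i$ and $j=4\delta_i$. Let $C\subset W_m(j)$ be the closure of $\Theta(\mathcal C_\nu)$. It is irreducible, and $\dim C\geq\sigma j$ by \eqref{cylinder}.

\emph{Step 2: the associated vector configuration.}
Let $R$ be the local ring of $M'$ at the generic point of $F$, with uniformizer $\varpi$ and residue field $\Bbbk$. Since $2$ is a unit of $R$, the symmetric matrix $A/z$ can be diagonalized by a congruence over $R$. Retaining the $r\geq1$ diagonal entries which have poles, we obtain
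\begin{equation}\label{polar}
A/z\equiv H\beta H^\top\quad\text{modulo matrices over }R .
\end{equation}
Here $H$ is an $n\times r$ matrix over $R$ whose reduction $\overline H$ has rank $r$. The $r\times r$ matrix $\beta$ is symmetric, $\beta^{-1}$ has entries in $\varpi R$, and $\ord_F\det\beta=-\delta_i$.

Let $L\subset\Bbbk^n$ be the column space of $\overline H$, and let $\xi_u$ be the class of $e_u$ in $V=\Bbbk^n/L$. These vectors are linearly dependent. Choose $T$ and $J$ as in Theorem \ref{design}, and put
\[
s=|T|-|J|,\qquad a=\sum_{u\in J}a_u .
\]
The vectors of $L$ supported on $T$ form a space of dimension $s$. After multiplying $H$ on the right by an element of $\mathrm{GL}_r(R)$ and changing $\beta$ accordingly, we may assume that the first $s$ columns of $\overline H$ are supported on $T$.

Extend $J$ to a basis $I$ of $[n]$, and let $U$ be the matrix with columns $e_u$, $u\in I$. Then $(H\mid U)$ is invertible over $R$. Let $\Xi$ consist of the last $|I|$ rows of its inverse. The $u$-th column of $\Xi$ reduces to the coordinate vector of $\xi_u$ in the basis $(\xi_w)_{w\in I}$. Identify $\Sym^2V$ with the space of symmetric $I\times I$ matrices over $\Bbbk$. The reductions of the matrices $\Xi Y\Xi^\top$, for $Y\in\A\otimes R$, then form the space $\Gamma$ of Section 3. Put $\gamma_1=\dim\Gamma_1$ and $\gamma_2=\dim\Gamma_2$. Choose $Y_1,\ldots,Y_{\gamma_1}\in\A\otimes R$ such that the matrices $\Xi Y_k\Xi^\top$ reduce to a basis of $\Gamma_1$ whose first $\gamma_2$ members form a basis of $\Gamma_2$.

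These choices involve finitely many rational functions on $M'$. So all the stated conditions of regularity, invertibility, divisibility by $\varpi$ and linear independence hold at every point of a dense open subset $F^\circ$ of $F$, along which $\varpi$ is a local equation of $F$. Call $B\in C$ \emph{good} if it comes from an arc in $\Cont^\nu$ centered in $F^\circ$. Since $\Cont^\nu$ is irreducible, the good points are dense in $C$.

\emph{Step 3: perturbing and rescaling.}
Fix a good point $B$ and an arc which gives it. Pull back the matrices of Step 2 along this arc, keeping their names. Now $\varpi$ has order $4$. So $\beta^{-1}$ has entries in $t^4\OO$, and $\ord\det\beta=-j$.

For $Y\in t^{-2}\A[[t]]$, write
\[
Y=(H\mid U)\begin{pmatrix}Y'&Y''^{\top}\\ Y''&\Xi Y\Xi^\top\end{pmatrix}(H\mid U)^\top,
\]
where all blocks have entries in $t^{-2}\OO$. Put $\beta'=\beta+Y'=\beta(1+\beta^{-1}Y')$. Then $\beta'^{-1}$ has entries in $t^4\OO$, and $\ord\det\beta'=-j$. The matrix $H'=H+UY''\beta'^{-1}$ is congruent to $H$ modulo $t^2$, and $Y''\beta'^{-1}Y''^\top$ is integral. Completing the square in \eqref{polar}, we obtain
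\begin{equation}\label{schur}
B+Y\equiv H'\beta'H'^\top+U(\Xi Y\Xi^\top)U^\top
\end{equation}
modulo integral matrices. Since $(H'\mid U)$ is invertible over $\OO$,
\begin{equation}\label{jump}
\delta(B+Y)=j+\delta(\Xi Y\Xi^\top).
\end{equation}

Let $D$ be the diagonal $n\times n$ matrix with entry $t$ at the vertices of $T$ and entry $1$ elsewhere. Then $DU=UD_0$, where $D_0$ is diagonal with entry $t$ on $J=I\cap T$ and entry $1$ on $I\setminus J$. Consider the $\CC$-linear spaces
\[
\Omega^0=\{Y\in\A_2:\Xi Y\Xi^\top\text{ is integral}\}\subset
\Omega=\{Y\in\A_2:D_0\Xi Y\Xi^\top D_0\text{ is integral}\}.
\]
The matrices $t^{-1}Y_k$ for $k\leq\gamma_1$, and $t^{-2}Y_k$ for $k\leq\gamma_2$, lie in $\Omega$. They are linearly independent modulo $\Omega^0$, as one sees by examining first the coefficient of $t^{-2}$ in $\Xi Y\Xi^\top$ and then that of $t^{-1}$. By Lemma \ref{quadrics},
\begin{equation}\label{gain}
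\dim\Omega\geq\dim\Omega^0+a .
\end{equation}

The first $s$ columns of $DH'$ are divisible by $t$. Hence $DH'=H''\Lambda$, where $H''$ is integral and $\Lambda=\operatorname{diag}(t,\ldots,t,1,\ldots,1)$ has $s$ entries equal to $t$. The inverse of $\Lambda\beta'\Lambda$ is integral, so $\delta(\Lambda\beta'\Lambda)=j-2s$. Multiplying \eqref{schur} by $D$ on both sides, we conclude that
\begin{equation}\label{drop}
\delta(D(B+Y)D)\leq j-2s\quad\text{for all }Y\in\Omega .
\end{equation}

\emph{Step 4: counting dimensions.}
The data $T$, $D$, $s$ and $a$ do not depend on the good point $B$. Consider the closed set
\[
C^+=\{B'\in\A_m:\delta(DB'D)\leq j-2s\}
\]
and the projection $\tau:\A_m\to\A_m/\A_2$. Put $g=\dim C-\dim\tau(C)$. Since $C$ is irreducible, every non-empty fiber of $\tau|_C$ has dimension at least $g$. By \eqref{jump}, the fiber through a good point $B$ lies in $B+\Omega^0$. Hence $\dim\Omega^0\geq g$. By \eqref{gain} and \eqref{drop}, the fiber of $\tau|_{C^+}$ over $\tau(B)$ has dimension at least $g+a$. This is a constructible condition which holds on a dense subset of $\overline{\tau(C)}$, so it holds on a dense open subset. Therefore,
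\[
\dim C^+\geq\dim C+a\geq\sigma j+a .
\]
The linear map $B'\mapsto DB'D$ on $\A_m$ sends $C^+$ into $W_m(j-2s)$. Its kernel has dimension $\sum_{e\in E(G)}|e\cap T|=\sum_{u\in T}\deg_G(u)$. From \eqref{upper} and \eqref{unstable}, we get
\[
\sigma(j-2s)\geq\sigma j+a-\sum_{u\in T}\deg_G(u)>\sigma j-ds .
\]
Thus $2\sigma s<ds$. As $s\geq0$, this forces $\sigma<d/2$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\operatorname{char}\K=0$, and let $G$ be a graph on $[n]$. Suppose that $d>\Delta(G)$ and that
\[
(d-\deg_G(u))(d-\deg_G(v))\geq\lambda_G(u)\lambda_G(v)
\]
for every edge $\{u,v\}$. Then $L_G(d)$ is a prime complete intersection, and $S/L_G(d)$ has rational singularities. In particular, $S/L_G(d)$ is a normal domain.
\end{theorem}

\begin{proof}
We may assume that $G$ has an edge. The ideal is defined over $\mathbb Q$. Geometric integrality, the complete intersection property and rational singularities are unaffected by extension of the ground field. So we may take $\K=\CC$.

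Let $m\geq1$. The $(m-1)$-st jet scheme of $X=X_G(d)$ is defined in $(\OO/t^m)^{n\times d}$ by the $m|E(G)|$ coefficients of the products $\langle x_u,x_v\rangle$, $\{u,v\}\in E(G)$. The linear combinations of these quadrics are
\[
f_B(x)=\Res_{t=0}\sum_{\{u,v\}\in E(G)}B_{uv}\langle x_u,x_v\rangle=\frac12\sum_{l=1}^d\Res_{t=0}\,(x^{(l)})^\top Bx^{(l)},\qquad B\in\A_m,
\]
where $x^{(l)}$ is the $l$-th column of $x$. Thus $f_B$ has rank $d\,\delta(B)$, which is positive for $B\neq0$. By Proposition \ref{slope}, the forms of rank $dj>0$ make up a set of dimension less than $dj/2$. Lemma \ref{gauss} shows that the jet scheme is irreducible of dimension $m(nd-|E(G)|)$.

For $m=1$, this says that $X$ is an irreducible complete intersection. For $m=2$, it shows that the Zariski tangent space at a general point of $X$ has dimension $\dim X$. So $X$ is generically reduced. Being Cohen-Macaulay, it is reduced. Hence $L_G(d)$ is prime, and Theorem \ref{mustata} completes the proof.
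\end{proof}

\section{Thresholds for Primality}

In this section, $\operatorname{char}\K=0$. We first extend the primality criterion for forests \cite[Theorem 1.5]{CW} and Kapon's theorem on their singularities \cite{Kapon} to all graphs without $4$-cycles.

\begin{theorem}\label{c4}
Let $G$ be a graph which does not contain $C_4$. Then the following are equivalent:
\begin{enumerate}
\item $d\geq\Delta(G)+1$,
\item $S/L_G(d)$ has rational singularities,
\item $S/L_G(d)$ is normal,
\item $L_G(d)$ is prime.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\lambda(G)=1$, every $d>\Delta(G)$ is admissible. So (1) implies (2) by Theorem \ref{main}. Rational singularities are normal, and a normal standard graded algebra is a domain. Finally, (4) implies (1) by Theorem \ref{cw}, applied to the star $K_{1,\Delta(G)}$.
\end{proof}

\begin{remark}\label{ci}
Let $G$ be a graph with $\Delta=\Delta(G)\geq1$ which does not contain $C_4$. The least $d$ for which $L_G(d)$ is a complete intersection is $\Delta$ or $\Delta+1$. The upper bound comes from Theorem \ref{main}. For the lower bound, note that $\Delta$ of the minimal generators lie in an ideal generated by $d$ variables.

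Forests attain the value $\Delta$ \cite[Theorem 1.5]{CW}. Regular bipartite graphs with $\Delta\geq2$ attain $\Delta+1$. Indeed, let $d=\Delta$, and place the vectors of one side on a variable line $\ell$ and those of the other side in $\ell^\perp$. This gives a subset of $X_G(d)$ of dimension $nd/2+d-1>nd-|E(G)|$.
\end{remark}

For arbitrary graphs we obtain the following bounds.

\begin{corollary}\label{bounds}
The conclusions of Theorem \ref{main} hold in each of the following cases:
\begin{enumerate}
\item $d\geq\Delta(G)+\lambda(G)$,
\item $d\geq\deg_G(u)+\deg_G(v)$ for every edge $\{u,v\}$.
\end{enumerate}
For $G=K_{a,b}$, they hold if and only if $d\geq a+b$.
\end{corollary}

\begin{proof}
In case (1), $d-\deg_G(u)\geq\lambda_G(u)$ for all $u$. In case (2), $d-\deg_G(u)\geq\deg_G(v)\geq\lambda_G(v)$ whenever $u$ and $v$ are adjacent. In both cases $d$ is admissible. The last assertion follows from (2) and Theorem \ref{cw}.
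\end{proof}

The bound in (1) is attained by every graph without $C_4$ and by $K_{a,a}$. By Theorem \ref{four} below, it is also attained by the cube. Condition \eqref{edge} can hold at $d=\Delta(G)+1$ even when $G$ has many $4$-cycles, as the next result shows.

\begin{corollary}\label{random}
Let $G$ be the random graph on $[n]$ whose edges appear independently with probability $p$, where $(\log n)^4/n\leq p\leq n^{-3/7}$. With probability tending to $1$ as $n\to\infty$, the four conditions of Theorem \ref{c4} are equivalent for every $d$.
\end{corollary}

\begin{proof}
It suffices to show that $\Delta(G)+1$ is admissible with probability tending to $1$. Put $\theta=\sqrt{2np\log n}$. With probability tending to $1$, we have $\Delta(G)=np+(1+o(1))\theta$ \cite[Chapter 3]{Bol} and, by Chernoff's bound, $\lambda(G)\leq6np^2+3\log_2n$. In our range of $p$, the latter gives $\lambda(G)^2=o(\theta)$.

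Given that $\{u,v\}$ is an edge, the degrees of $u$ and $v$ are independent. For large $n$, Chernoff's bound shows that each exceeds $np+0.95\,\theta$ with probability at most $n^{-0.9}$. So the expected number of edges at which both degrees exceed this value is at most $n^{0.2}p$, which tends to $0$. Thus, with probability tending to $1$, every edge has an end $v$ with $\Delta(G)+1-\deg_G(v)\geq0.04\,\theta\geq\lambda(G)^2$. This implies \eqref{edge}.
\end{proof}

Conca and Welker \cite[Section 7]{CW} related LSS ideals to determinantal ideals by invariant theory. Their construction also transfers rational singularities. Let $Z_G$ be the generic symmetric $n\times n$ matrix in which the entries indexed by edges of $G$ are replaced by $0$.

\begin{corollary}\label{det}
If $d$ is admissible for $G$, then $\K[Z_G]/I_{d+1}(Z_G)$ is a domain with rational singularities. In particular, it is normal and Cohen-Macaulay.
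\end{corollary}

\begin{proof}
We may assume that $\K$ is algebraically closed. By the fundamental theorems of invariant theory, $S^{\mathrm O(d)}$ is generated by the products $\langle x_u,x_v\rangle$, and the relations among them are generated by the $(d+1)$-minors of the generic symmetric matrix. The group $\mathrm O(d)$ is linearly reductive, and $L_G(d)$ is generated by invariants. Hence $(S/L_G(d))^{\mathrm O(d)}\cong\K[Z_G]/I_{d+1}(Z_G)$. By Boutot's theorem \cite{Boutot}, rational singularities pass to rings of invariants of reductive groups. Now apply Theorem \ref{main}.
\end{proof}

\section{Prime LSS Ideals in Dimension Four}

Over any field, $L_G(3)$ is prime exactly when $G$ contains neither $K_{1,3}$ nor $K_{2,2}$ \cite[Theorem 1.4]{CW}. For $d=4$, there is exactly one obstruction besides the complete bipartite ones. The first step of the proof adds one vertex at a time, as in \cite{LSS,CW,Kapon}.

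\begin{theorem}\label{four}
Let $\K$ be any field. Then $L_G(4)$ is prime if and only if $G$ contains none of $K_{1,4}$, $K_{2,3}$ and $B_4$.
\end{theorem}

\begin{proof}
We write $X_G$ for $X_G(4)$. By Theorem \ref{cw}, necessity follows once we show that $L_{B_4}(4)$ is not prime. If it were, then $X_{B_4}$ would be integral of dimension $32-12=20$. Take a $3$-minor of three vectors on one side of $B_4$. It is nonzero on $X_{B_4}$, so its zero set has dimension $19$. But over $\overline\K$ it vanishes whenever the vectors of that side lie in a plane $Q$ and those of the other side lie in $Q^\perp$. These points form a set of dimension $4+8+8=20$, a contradiction.

For the converse, we may assume that $\K$ is algebraically closed. Let $G$ be a counterexample with $n+|E(G)|$ minimal. Then $G$ is connected and $\Delta(G)\leq3$. For every proper subgraph $H$, the scheme $X_H$ is integral of dimension $4|V(H)|-|E(H)|$.

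\emph{Step 1.} For a vertex $v$, let $U_v\subset X_G$ be the open subscheme on which the vectors $x_u$, $u\in N_G(v)$, are linearly independent. It is non-empty, since we may put distinct unit vectors on $N_G(v)$ and zero elsewhere. It is a vector bundle of rank $4-\deg_G(v)$ over an open subscheme of $X_{G\setminus v}$. So it is integral of dimension $4n-|E(G)|$.

We claim that all the $U_v$ have the same closure. If $n\leq4$, then a family of distinct unit vectors lies in all of them. If $n\geq5$, then the complement of $G$ is connected, since otherwise $G$ would contain $K_{1,4}$ or $K_{2,3}$. So it suffices to show that $U_u\cap U_v\neq\emptyset$ for distinct non-adjacent vertices $u$ and $v$. A general point of the irreducible variety $X_{(G\setminus u)\setminus v}$, extended by $x_u=x_v=0$, lies in this intersection. This proves the claim.

If this common closure were all of $X_G$, then $X_G$ would be an irreducible, generically reduced complete intersection, and hence integral. So $X_G$ has a component $Z$ which is disjoint from every $U_v$. By Krull's height theorem, $\dim Z\geq4n-|E(G)|$. Let $Z^\circ$ be the dense open set of points of $Z$ which lie on no other component and at which every subfamily of the vectors has its maximal rank on $Z$. For $x\in Z^\circ$, let $A_v$ be the span of the $x_u$ with $u\in N_G(v)$, and let $Q_v=A_v^\perp$. Then
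\begin{equation}\label{deficient}
x_v\in Q_v\quad\text{and}\quad\dim A_v\leq\deg_G(v)-1\leq2\qquad\text{for all }v .
\end{equation}

\emph{Step 2.} Let $e=\{u,v\}$ be an edge. We claim that $A_v$ is spanned by the $x_w$ with $w\in N_G(v)\setminus\{u\}$. Suppose not, and let $Z'$ be the image of $Z^\circ$ in $X_{G\setminus v}$. Then $\dim Z\leq\dim Z'+4-\dim A_v$. The inverse image of $Z'$ in $X_{G\setminus e}$ has dimension
\[
\dim Z'+5-\dim A_v\geq4n-|E(G)|+1=\dim X_{G\setminus e},
\]
so it is dense. By \eqref{deficient}, the vectors indexed by $N_G(v)\setminus\{u\}$ are dependent on this inverse image, and hence on all of $X_{G\setminus e}$. This is false, as the choice of unit vectors shows. The claim follows.

Now let $x_u$ vary in $Q_u$, and keep the other vectors fixed. We get an irreducible subset of $X_G$ through $x$, which must lie in $Z$. So the rank of the vectors indexed by $N_G(v)$ cannot increase. By the claim, this means that $Q_u\subset A_v$. But $\dim Q_u\geq2\geq\dim A_v$ by \eqref{deficient}. Hence $G$ is $3$-regular, every $Q_v$ is a plane, and $Q_u=Q_v^\perp$ for every edge $\{u,v\}$.

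\emph{Step 3.} Since $G$ is connected, one plane $Q$ determines all the $Q_v$. Consequently,
\[
5n/2=4n-|E(G)|\leq\dim Z\leq2n+4,
\]
and so $n\leq8$. If $G$ is bipartite, then it is $K_{3,3}$ or $B_4$, and both are excluded.

If $G$ is not bipartite, then $Q=Q^\perp$. Such planes form a family of dimension one. Indeed, if $\operatorname{char}\K\neq2$, they are the lines on a smooth quadric surface. If $\operatorname{char}\K=2$, they contain $\mathbf 1=(1,1,1,1)$ and lie in $\mathbf 1^\perp$. Thus $5n/2\leq2n+1$, which is impossible because $n\geq4$.
\end{proof}

Several cases remain open. Remark \ref{ci} does not decide which graphs without $4$-cycles give a complete intersection at $d=\Delta(G)$. Also, our proof of Theorem \ref{main} uses a Hermitian metric and resolution of singularities, so it is confined to characteristic zero.

\begin{question}
Is $L_G(d)$ prime over every field when $d\geq\Delta(G)+\lambda(G)$?
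\end{question}

By Theorem \ref{four} and \cite{CW}, primality is described by finitely many forbidden subgraphs for each $d\leq4$.

\begin{question}
For each $d$, are there only finitely many graphs $G$, minimal under taking subgraphs, for which $L_G(d)$ is not prime?
\end{question}

\end{document}
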